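\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Periodic Homogenization with Arbitrary Jumps]{Periodic Homogenization of a L\'evy-type Process with Arbitrary Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

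\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the large-time behavior of a L\'evy-type process with periodic coefficients, without moment or smoothness assumptions. We prove that its law is approximated in total variation by that of a L\'evy process, resampled within the periodicity cell, if and only if a Dobrushin-type condition holds. This condition is satisfied by every irreducible strong Feller process. We then identify the scaling limits. In particular, the diffusive limit exists if and only if the averaged jump kernel has finite second moment. For processes with small jumps we determine the exact order of the total variation distance to the Gaussian approximation.
\end{abstract}

\maketitle

\section{Introduction}

A particle that drifts, diffuses and jumps in a heterogeneous medium is described by an operator
\begin{equation}\label{IDO}
\begin{aligned}
\mathcal Lf(x)={}&\ip{b(x)}{\nabla f(x)}+\tfrac12{\rm Tr}\,c(x)\nabla^2f(x)\\
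&+\int_{\R^d}\bigl(f(x+y)-f(x)-\ip{y}{\nabla f(x)}\Ind_{B_1(0)}(y)\bigr)\,\nu(x,\D y).
\end{aligned}
\end{equation}
If the medium is periodic, one expects the associated process $X=\{X_t\}_{t\ge0}$ to move at large times as if the coefficients were constant. Sandri\'c, Valenti\'c and Wang \cite{SVW} proved this in the form of a functional central limit theorem. They assume that $X$ is strong Feller and irreducible, that $\nu(x,\D y)$ has a uniformly bounded second moment, and that the corrector is smooth enough for It\^o's formula.

The aim of this article is to determine which hypotheses are needed, and how fast the convergence is. Roughly speaking, we construct a L\'evy process $Y$ such that, in total variation,
$$X_t\,\approx\,\fl{Y_t}+\zeta,\qquad t\to\infty.$$
Here $\fl{Y_t}$ labels the periodicity cell containing $Y_t$, and $\zeta$ is an independent point of the cell with the invariant law. The statement involves no scaling, and the jumps may have arbitrary tails. Scaling limits and sharp rates are derived from it.

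\subsection*{Preliminaries on L\'evy-Type Processes}
A \emph{L\'evy-type process} (LTP) is a conservative c\`adl\`ag Feller process on $\R^d$ whose generator is defined on $C_c^\infty(\R^d)$ and is given there by \eqref{IDO}; see \cite{BSW}. Its \emph{symbol} is
$$q(x,\xi)=-i\ip{\xi}{b(x)}+\tfrac12\ip{\xi}{c(x)\xi}+\int_{\R^d}\bigl(1-\E^{i\ip{\xi}{y}}+i\ip{\xi}{y}\Ind_{B_1(0)}(y)\bigr)\nu(x,\D y).$$
We write $P_t(x,\cdot)$ for the transition kernel. The \emph{exponent} $\psi$ of a L\'evy process $Y$ is defined by $\EE\,\E^{i\ip{\xi}{Y_t}}=\E^{-t\psi(\xi)}$. The symbol $\|\cdot\|$ denotes the total variation norm of a measure and the $L^1$-norm of a function, so mutually singular probability measures are at distance $2$. We write $f\asymp g$ if $f(t)/g(t)$ lies between two positive constants for all large $t$, and $\Rightarrow$ for weak convergence in the Skorohod ${\rm J}_1$-topology.

\subsection*{LTPs with Periodic Coefficients}
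After a linear change of variables the period lattice is $\ZZ^d$. Put $Q=[0,1)^d$, let $\fl{x}\in\ZZ^d$ be the coordinatewise integer part, and let $\Pi(x)=x-\fl{x}\in Q$. Periodicity is used in the same form as in \cite{SVW}:
\begin{description}
\item[(C1)] for $x\in\R^d$ and $k\in\ZZ^d$, the law of $X+k$ under $\PP_x$ is $\PP_{x+k}$.
\end{description}
Then the coefficients are periodic, and $b$, $c$ and $\int(1\wedge|y|^2)\nu(\cdot,\D y)$ are bounded. By \cite[Theorem 3.5]{Sch}, $X$ is a semimartingale with differential characteristics $b(X_s)$, $c(X_s)$ and $\nu(X_s,\D y)$. Moreover, for every $t>0$,
\begin{equation}\label{tight}
\omega(R):=\sup_x\nu(x,\{|y|>R\})\to0,\qquad \sup_x\PP_x\Bigl(\sup_{s\le t}|X_s-x|>R\Bigr)\to0
\end{equation}
as $R\to\infty$. Indeed, take a radially non-increasing $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $B_1(0)$, and put $\chi_R=\chi(\cdot/R)$. For $R>\sqrt d$ the functions $-\mathcal L\chi_R(x)=\int(1-\chi_R(x+y))\nu(x,\D y)$ are continuous on $[0,1]^d$ and decrease to $0$. Dini's theorem gives the first limit. It follows that $\sup_x\|\mathcal L\chi_R(\cdot-x)\|_\infty\to0$, and Dynkin's formula gives the second limit.

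Besides a regularity condition (\textbf{C4}) on the drift, the semigroup and the resolvent, the hypotheses of \cite{SVW} are:
\begin{description}
\item[(C2)] $X$ is strong Feller, and $P_t(x,O)>0$ for all $t>0$, $x\in\R^d$ and non-empty open $O\subseteq\R^d$;
\item[(C3)] $\sup_x\int_{\R^d}|y|^2\,\nu(x,\D y)<\infty$.
\end{description}
Let $\bar P_t$ be the transition kernel of the Markov process $\Pi(X)$. We replace (\textbf{C2}) by one of the following conditions:
\begin{description}
\item[(H)] $\sup_{|x-y|_\infty\le1}\|P_h(x,\cdot)-P_h(y,\cdot)\|<2$ for some $h>0$;
\item[(E)] $\sup_{x,y\in Q}\|\bar P_h(x,\cdot)-\bar P_h(y,\cdot)\|<2$ for some $h>0$.
\end{description}
Condition (\textbf{C2}) implies (\textbf{H}) (Proposition \ref{pH}), which clearly implies (\textbf{E}). By Dobrushin's contraction argument, (\textbf{E}) holds if and only if $\Pi(X)$ has an invariant probability measure $\pi$, necessarily unique, with
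\begin{equation}\label{erg}
\sup_{x\in Q}\|\bar P_t(x,\cdot)-\pi\|\le C\E^{-\gamma t},\qquad t\ge0,
\end{equation}
for some $C,\gamma>0$. In that case we set
$$\bar\nu(\D y)=\int_Q\nu(x,\D y)\,\pi(\D x),\qquad \bar q(\xi)=\int_Qq(x,\xi)\,\pi(\D x),$$
and we let $\bar Y$ be the L\'evy process with exponent $\bar q$. If $\int|y|^2\bar\nu(\D y)<\infty$, then the function $b^*(x)=b(x)+\int_{B_1^c(0)}y\,\nu(x,\D y)$ belongs to $L^2(\pi)$. Its mean is denoted by $\bar b^*$.

\subsection*{Main Results}
For a process $Y$ and a probability measure $\pi$ on $Q$ define
$$\Err_Y(t):=\sup_{|x|_\infty\le1}\bigl\|P_t(x,\cdot)-\Law(\fl{Y_t})*\pi\bigr\|.$$
If $\Err_Y(t)\to0$, then projection onto $Q$ shows that $\pi$ is the invariant measure.

\begin{theorem}\label{T1}
Let $X$ be an LTP satisfying {\rm(\textbf{C1})}.
\begin{itemize}
\item[(a)] Condition {\rm(\textbf{H})} holds if and only if there are a L\'evy process $Y$ and a probability measure $\pi$ on $Q$ such that $\lim_{t\to\infty}\Err_Y(t)=0$.
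\end{itemize}
Under {\rm(\textbf{H})}, one can take for $Y$ a compound Poisson process with drift which has the following further properties.
\begin{itemize}
\item[(b)] For every $\eta>0$ there is $C_\eta$ such that, for $\xi$ near $0$, the exponent $\psi$ of $Y$ satisfies
\begin{equation}\label{comp}
|\psi(\xi)-\bar q(\xi)|\le\eta\re\bar q(\xi)+C_\eta|\xi|^2 .
\end{equation}
\item[(c)] If {\rm(\textbf{C3})} holds, then $\Err_Y(t)\asymp t^{-1/2}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $X$ be an LTP satisfying {\rm(\textbf{C1})} and {\rm(\textbf{E})}, with any initial distribution.
\begin{itemize}
\item[(a)] If $\int|y|^2\bar\nu(\D y)<\infty$, then
$$\{\varepsilon X_{\varepsilon^{-2}t}-\varepsilon^{-1}\bar b^*t\}_{t\ge0}\Rightarrow\{W_t\}_{t\ge0},\qquad\varepsilon\to0.$$
Here $W$ is a zero-drift Brownian motion with covariance matrix $\Sigma=\EE_\pi[M_1M_1']$, where
$$M_t=X_t-X_0-\bar b^*t-\beta(X_t)+\beta(X_0)$$
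and $\beta$ is the periodic extension of $-\int_0^\infty\bar P_s(b^*-\bar b^*)\,\D s\in L^2(\pi)$. Under {\rm(\textbf{H})}, $\Sigma$ is positive definite.

Conversely, if $\varepsilon_nX_{\varepsilon_n^{-2}}-c_n$ is tight for some $\varepsilon_n\downarrow0$ and $c_n\in\R^d$, then $\int|y|^2\bar\nu(\D y)<\infty$.
\item[(b)] Suppose that $\int|y|^2\bar\nu(\D y)=\infty$, and let $\varepsilon_n\downarrow0$, $r_n\to\infty$ and $c_n\in\R^d$ be arbitrary. Then $\{\varepsilon_nX_{r_nt}-c_nt\}_{t\ge0}$ converges weakly in the ${\rm J}_1$-topology if and only if $\{\varepsilon_n\bar Y_{r_nt}-c_nt\}_{t\ge0}$ does, and the limits coincide.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $X$ be an LTP satisfying {\rm(\textbf{C1})}, {\rm(\textbf{H})} and {\rm(\textbf{C3})}, and let $B_t=\bar b^*t+W_t$. Then
$$\Err_B(t)\asymp t^{-1/2}+\Lambda_{\bar\nu}(t),$$
where
\begin{align*}
\Lambda_{\bar\nu}(t)={}&\int_{|y|>\sqrt t}|y|^2\,\bar\nu(\D y)+\frac1{\sqrt t}\sup_{|v|=1}\Bigl|\int_{|y|\le\sqrt t}\ip{v}{y}^3\,\bar\nu(\D y)\Bigr|\\
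&+\frac1t\int_{|y|\le\sqrt t}|y|^4\,\bar\nu(\D y).
\end{align*}
\end{theorem}

Theorem \ref{T2} (a) contains the limit theorem of \cite{SVW}. Condition (\textbf{C4}) and the three smoothness cases disappear, (\textbf{C2}) is weakened, and (\textbf{C3}) is replaced by a necessary and sufficient condition. When It\^o's formula applies to $\beta$, computing the bracket of $M$ gives (the symmetric part of) the matrix found there. Theorem \ref{T2} (b) reduces every question about domains of attraction or partial attraction to the classical criteria for $\bar\nu$.

Theorems \ref{T1} (c) and \ref{T3} hold under (\textbf{C1})--(\textbf{C3}) alone. With $t=\varepsilon^{-2}$ they give the homogenization error for the parabolic equation, uniformly over bounded measurable data. The L\'evy approximation always has error of order $\varepsilon$. The Gaussian approximation has error $O(\varepsilon^\alpha)$, $\alpha\in(0,1)$, if and only if $\bar\nu(\{|y|>r\})=O(r^{-2-\alpha})$. It has error $O(\varepsilon)$ if and only if $\bar\nu(\{|y|>r\})=O(r^{-3})$ and the truncated third moments $\int_{|y|\le r}y_iy_jy_k\,\bar\nu(\D y)$ are bounded.

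The process $Y$ is built from regeneration cycles and is not given in closed form. In Section \ref{S3} we show that two natural strengthenings of Theorem \ref{T1} are false. In general $Y$ cannot be chosen with the large jumps of $\bar\nu$, and without (\textbf{C3}) there is no rate of convergence.

\subsection*{Literature Review}
Periodic homogenization of diffusions goes back to \cite{BLP,Bha}. Stable-like processes were treated in \cite{Fra}, and balanced operators with small jumps in \cite{San}. Apart from \cite{SVW}, the closest work is that of Chen, Chen, Kumagai and Wang \cite{CCKW}. They consider $c\equiv0$ and kernels having a bounded density with respect to a fixed L\'evy measure. Under \eqref{erg} they obtain stable and Brownian limits from structural conditions on the tail. In the regimes that require centering they also assume a gradient bound for the corrector. Theorem \ref{T2} needs neither assumption and gives necessary conditions as well. The setting of \cite{CCKW} is that of a martingale problem. Our proofs use the Feller property only through the strong Markov property, the semimartingale characteristics and \eqref{tight}.

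The pair $(\Pi(X),X)$ is a Markov additive process. For stationary processes of this kind with an $L^2$-spectral gap, Ferr\'e, Herv\'e and Ledoux \cite{FHL} prove a functional central limit theorem and a local limit theorem under a second moment condition. They also prove a one-dimensional Berry--Esseen bound under a moment of order larger than $3$. Thus the convergence in Theorem \ref{T2} (a) is essentially known, and we do not claim the removal of (\textbf{C4}) by itself as new. See also \cite{KR}, and \cite{JKO} for stable limits of additive functionals.

Rates in periodic homogenization of non-local operators have been obtained for convolution-type kernels, in $L^2$ and with order $\varepsilon$ under a third moment condition \cite{PSSZ1,PSSZ2}. For symmetric stable-like and related operators see \cite{CCKW2,KNW}. Those estimates are in other norms and are not implied by ours. We are not aware of an earlier total variation theorem without moment assumptions, or of a two-sided rate for general kernels, in this setting.

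Theorems \ref{T1} and \ref{T3} have classical models in the theory of independent summands. These are the approximation of convolution powers by infinitely divisible laws, due to Prokhorov \cite{Pro} and Kolmogorov \cite{Kol}, and the characterization of rates in the central limit theorem by Ibragimov \cite{Ibr} and Hall \cite{Hal}. The functional $\Lambda$ comes from the latter theory. We use the splitting technique of Athreya and Ney \cite{AN} and Nummelin \cite{Num}, which was developed for Markov additive processes in \cite{NN}. The first step of Lemma \ref{Lmin} is a version of the standard construction of small sets \cite[Chapter 5]{MT}.

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S2}

Throughout this section $X$ is an LTP satisfying (\textbf{C1}). Except in the proof of Theorem \ref{T2}, we also assume (\textbf{H}). The letters $C$ and $c$ denote positive constants that may change from line to line. We write $\delta_w$ for a point mass, $\Delta_i=\delta_{e_i}-\delta_0$, and $\Delta^\alpha$ for the convolution product of the $\Delta_i$ with multi-index $\alpha$.

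\subsection*{Regeneration}

\begin{lemma}\label{Lmin}
There are $h_0>0$, $\theta\in(0,1)$, $k_*\in\ZZ^d$ and a probability measure $\mu$ on $Q$ such that, with $\upsilon$ the uniform law on $k_*+\{0,1\}^d$,
$$P_{h_0}(x,\cdot)\ge\theta\,\delta_{\fl{x}}*\upsilon*\mu,\qquad x\in\R^d.$$
\end{lemma}

\begin{proof}
Choose $t_1$ such that the left-hand side of \eqref{erg} is at most $1$. For $x,y\in Q$ and $k\in\ZZ^d$, let $p_k(x,y)$ be a jointly measurable density of the $\pi$-absolutely continuous part of $P_{t_1}(x,k+\D y)$. Then $\sum_k\int p_k(x,y)\pi(\D y)\ge1/2$ for all $x$. Hence there are $k,l\in\ZZ^d$ such that the elements $f_x=p_k(x,\cdot)\wedge1$ and $g_z=p_l(\cdot,z)\wedge1$ of $L^2(\pi)$ satisfy $\iint\ip{f_x}{g_z}\pi(\D x)\pi(\D z)>0$.

Since $L^2(\pi)$ is separable, the supports of the images of $\pi$ under $x\mapsto f_x$ and $z\mapsto g_z$ contain points $f$ and $g$ with $\ip{f}{g}>0$. The preimages $A,A'$ of small balls around $f,g$ have positive $\pi$-measure, and $\ip{f_x}{g_z}\ge c$ on $A\times A'$. With $\mu=\pi(\cdot\mid A')$ we get
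$$P_{2t_1}(x,\cdot)\ge c\,\delta_{k+l}*\mu,\qquad x\in A.$$
By \eqref{erg} and \eqref{tight}, there are then $t_2$ and $K\in\mathbb N$ such that for every $x\in Q$
\begin{equation}\label{min1}
P_{t_2}(x,\cdot)\ge c\,\delta_{k(x)}*\mu\quad\text{for some }k(x)\in\ZZ^d\text{ with }|k(x)|_\infty\le K.
\end{equation}
The function $k(x)$ can be chosen measurable.

Call $(t,k)$ \emph{admissible} if $\mu P_t\ge c\,\delta_k*\mu$ for some $c>0$. By (\textbf{C1}), sums of admissible pairs are admissible. By (\textbf{H}), the measure $\sigma_i=(\mu P_h)\wedge(\delta_{-e_i}*\mu P_h)$ is non-zero, and $\mu P_h$ dominates both $\sigma_i$ and $\delta_{e_i}*\sigma_i$. By \eqref{min1}, $\sigma_iP_{t_2}\ge c\,\delta_{k_i}*\mu$ for some $k_i$. Thus both $(h+t_2,k_i)$ and $(h+t_2,k_i+e_i)$ are admissible.

Adding $2K+1$ such pairs for each $i$, we find $t_3$ and $k_*$ such that $(t_3,k_*+k)$ is admissible for all $k\in\{-K,\dots,K+1\}^d$. Together with \eqref{min1} this gives $P_{t_2+t_3}(x,\cdot)\ge c\,\delta_{k_*+e}*\mu$ for all $x\in Q$ and $e\in\{0,1\}^d$. Averaging over $e$ and using (\textbf{C1}) finishes the proof.
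\end{proof}

A linear change of time does not affect the properties of $Y$ proved below, so we take $h_0=1$. Let $\varrho(x,\cdot)\le1$ be the density of $\theta\,\delta_{\fl{x}}*\upsilon*\mu$ with respect to $P_1(x,\cdot)$. We choose it jointly measurable and invariant under simultaneous lattice translations. Let $U_1,U_2,\dots$ be independent uniform variables on $[0,1]$, independent of $X$, and put $\GG_n=\sigma(X_s,\,s\le n;\ U_1,\dots,U_n)$. Call $n\ge1$ a \emph{regeneration time} if $U_n\le\varrho(X_{n-1},X_n)$. Then
$$\PP_x(n\text{ is a regeneration time},\ X_n\in\cdot\mid\GG_{n-1})=\theta\,\delta_{\fl{X_{n-1}}}*\upsilon*\mu.$$

Let $T$ be the first regeneration time and let $Z=\fl{X_T}$. Denote by $G_x$ the law of $(T,Z)$ on $\ZZ^{1+d}$ under $\PP_x$, and put $G=\int G_x\,\mu(\D x)$. The last display has the following consequences.
\begin{itemize}
\item $T$ is geometric with mean $1/\theta$.
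\item $\Pi(X_T)$ has law $\mu$ and is independent of $(T,Z)$. Hence the increments of $(n,\fl{X_n})$ between successive regeneration times are independent with law $G$.
\item $G$ has the convolution factor $\delta_0\otimes\upsilon$. It has atoms at the points $(1,k_*+e)$, $e\in\{0,1\}^d$, and these generate the group $\ZZ^{1+d}$.
\end{itemize}
Since $\Pi(X_T)$ has law $\mu$, the occupation measure of $\Pi(X)$ on $[0,T)$ under $\PP_\mu$ is invariant. Therefore
\begin{equation}\label{cycle}
\theta\,\EE_\mu\int_0^Tf(X_s)\,\D s=\int_Qf\,\D\pi\qquad\text{for bounded periodic }f.
\end{equation}

Put $D=\sup_{s\le T}|X_s-X_0|$. By \eqref{tight}, the laws of $D$ under $\PP_x$, $x\in\R^d$, form a tight family. Under (\textbf{C3}) we have more:
\begin{equation}\label{mom}
\sup_x\EE_x[T^pD^2]<\infty,\qquad p\ge0.
\end{equation}
Indeed, let $D_j=\sup_{j-1\le s\le j}|X_s-X_{j-1}|$. Doob's inequality gives $\EE_x[D_j^2\mid\GG_{j-1}]\le C$, so $\EE_x[D_j^2;T=n]\le C(1-\theta)^n$ for $j\le n$. Now use $D^2\le T\sum_{j\le T}D_j^2$.

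We can now define $Y$. The vectors $v$ with $\EE_\mu\ip{v}{Z}^2<\infty$ form a linear subspace $\mathcal V$ of $\R^d$. Let $a\in\mathcal V$ be determined by
$$\ip{v}{a}=\theta\,\EE_\mu\ip{v}{Z},\qquad v\in\mathcal V.$$
Let $S_s=(S^0_s,S'_s)\in\ZZ\times\ZZ^d$ be the compound Poisson process with L\'evy measure $G$, and set
$$Y_t:=at+S'_{\theta t}-aS^0_{\theta t},\qquad\lambda_t:=\Law(\fl{Y_t}).$$
The exponent of $Y$ is
\begin{equation}\label{psi}
\psi(\xi)=-i\ip{\xi}{a}+\theta\,\EE_\mu\bigl[1-\E^{i\ip{\xi}{Z-aT}}\bigr].
\end{equation}

\subsection*{Approximation of the Renewal Measure}
Let $V_s$ be the law of $S_s$. For $n\ge0$ consider the measure on $\ZZ^d$
$$\UU_n:=\sum_{j\ge0}G^{*j}(n,\cdot)=\int_0^\infty V_s(n,\cdot)\,\D s.$$
It has mass $\theta$ when $n\ge1$. Our goal is to compare $\UU_n$ with $\theta\lambda_n$.

Write points of $\R^{1+d}$ as $w=(u,z)$, with $u$ the coordinate of index $0$. Put $m=(1,a)/\theta$ and $V_s^\circ=\delta_{-sm}*V_s$. For $s\ge1$ we use the norm
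$$\|H\|_{(s)}:=\int\bigl(1+|u|/\sqrt s\bigr)^2\,|H|(\D w).$$
It satisfies $\|H*H'\|_{(s)}\le\|H\|_{(s)}\|H'\|_{(s)}$.

\begin{lemma}\label{Lsm}
For $s\ge1$, $0<r\le s$, $g\in L^2(G)$ and every multi-index $\alpha$,
\begin{align}
\bigl\|(gG-G(g)\delta_0)*V_r^\circ\bigr\|_{(s)}&\le Cr^{-1/2}\|g\|_{L^2(G)},\label{score}\\
\|\Delta^\alpha*V_s^\circ\|_{(s)}&\le C_\alpha s^{-|\alpha|/2},\label{diff}
\end{align}
where $G(g)=\int g\,\D G$. Moreover, for $t,n\ge1$, $r\ge0$, $y\in\R^d$ and $1\le i\le d$,
\begin{equation}\label{shift}
\|\Law(\fl{Y_{t+r}+y})-\lambda_t\|\le\frac{C(1+r+|y|)}{\sqrt t},\qquad\|\Delta_i*\UU_n\|\le\frac C{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_r$ be the sum of $g$ over the jumps of $S$ up to time $r$. By Mecke's formula,
$$(gG-G(g)\delta_0)*V_r=r^{-1}\,\EE\bigl[\Gamma_r-rG(g);\ S_r\in\cdot\,\bigr].$$
The variable $\Gamma_r$ has mean $rG(g)$ and variance $rG(g^2)$, and $\EE|S_r^0-r/\theta|^4\le Cs^2$. So \eqref{score} follows from the Cauchy--Schwarz inequality.

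Taking $g=\Ind_{\{w\}}$ for an atom $w$ of $G$ gives $\|(\delta_w-\delta_0)*V_r^\circ\|_{(s)}\le C_wr^{-1/2}$. The atoms generate $\ZZ^{1+d}$, so by telescoping the same bound holds for each $\Delta_i$. Writing $V_s^\circ$ as a convolution of $|\alpha|$ equal factors yields \eqref{diff}.

Next, $\|\Delta_i*\upsilon^{*j}\|\le C(1+j)^{-1/2}$, because $\upsilon^{*j}$ is a product of shifted binomial laws. Given that $S$ makes $j$ jumps up to time $\theta t$, the variable $Y_t$ is the sum of a lattice variable with law $\upsilon^{*j}$ and an independent variable $Y'$. Since $|\fl{Y'+y}-\fl{Y'}|\le|y|+\sqrt d$, averaging over the Poisson variable $j$ proves the first bound in \eqref{shift} for $r=0$. For $r>0$, we use in addition that $\|\partial_sV_s\|\le Cs^{-1/2}$, which follows from \eqref{score} with $g=1$. This gives $\|\Law(Y_{t+r}-ar)-\Law(Y_t)\|\le Crt^{-1/2}$.

Finally, $G^{*j}(n,\cdot)$ has the factor $\upsilon^{*j}$ and mass $\theta\,\PP(1+N=j)$, where $N$ is binomial with parameters $n-1$ and $\theta$. Since $\EE(1+N)^{-1}\le(\theta n)^{-1}$, the second bound in \eqref{shift} follows.
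\end{proof}

Let $\kappa_N$ be the $N$-fold convolution of the uniform density on the centered unit cube, in the dimension given by the context. For $|\alpha|\le N$, the distributional derivative $\partial^\alpha\kappa_N$ is, up to sign, the convolution of $\Delta^\alpha$ with a compactly supported probability measure. Thus smoothing by $\kappa_N$ turns bounds on differences into bounds on derivatives.

The next lemma says that $\kappa_2*V_s$ is nearly transported with velocity $m$. The bound $O(s^{-1/2})$ would be immediate. What matters is that it improves to $o(s^{-1/2})$ without any moment assumption.

\begin{lemma}\label{Ldef}
Let $f_s^\circ=\kappa_2*V_s^\circ$ and $\epsilon(s):=(s\vee1)^{1/2}\,\|\partial_sf_s^\circ\|_{(s\vee1)}$. Then $\epsilon$ is bounded, and $\epsilon(s)\to0$ as $s\to\infty$. Under {\rm(\textbf{C3})}, $\epsilon(s)=O(s^{-1/2})$.
\end{lemma}

\begin{proof}
We have $\partial_sf_s^\circ=(G-\delta_0)*f_s^\circ+\ip{m}{\nabla f_s^\circ}$, which shows that $\epsilon$ is bounded on $[0,1]$. Let $s\ge1$.

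Let $\mathcal H$ be the set of finitely supported real functions $\ell$ on ${\rm supp}\,G$ with $\int w\,\ell(w)\,G(\D w)=m$. It is non-empty because ${\rm supp}\,G$ spans $\R^{1+d}$. For $\ell\in\mathcal H$ and $g=1-\ell$,
$$\partial_sf_s^\circ=(gG-G(g)\delta_0)*f_s^\circ+\int\bigl(f_s^\circ(\cdot-w)-f_s^\circ+\ip{w}{\nabla f_s^\circ}\bigr)\ell(w)\,G(\D w).$$
By \eqref{diff}, $\|\nabla^2f_s^\circ\|_{(s)}\le C/s$. Hence Taylor's formula and \eqref{score} give
\begin{equation}\label{eps}
\epsilon(s)\le C\|1-\ell\|_{L^2(G)}+Cs^{-1/2}\int|w|^2(1+|u|)^2|\ell(w)|\,G(\D w),
\end{equation}
with $C$ independent of $\ell$. Under (\textbf{C3}) we have $m=\int w\,G(\D w)$, and by \eqref{mom} the same computation applies with $\ell\equiv1$. This proves the last assertion.

In general, it suffices by \eqref{eps} to show that $1$ lies in the $L^2(G)$-closure of $\mathcal H$. Let $\mathcal H_0$ be the space of finitely supported $\ell$ with $\int w\,\ell\,\D G=0$, and let $\phi\in L^2(G)$ be orthogonal to $\mathcal H_0$. On finitely supported functions, the functional $\ell\mapsto G(\phi\ell)$ vanishes on the kernel of $\ell\mapsto\int w\,\ell\,\D G$. Hence $\phi(w)=\ip{v}{w}$ on ${\rm supp}\,G$ for some $v=(v_0,v')\in\R^{1+d}$.

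Since $\phi\in L^2(G)$ and $T$ is square integrable, $v'\in\mathcal V$. The definition of $a$ now gives $G(\phi)=\ip{v}{m}=G(\phi\ell)$ for every $\ell\in\mathcal H$. Thus $1-\ell$ is orthogonal to $\mathcal H_0^\perp$, so it lies in the closure of $\mathcal H_0$. As $\mathcal H=\ell+\mathcal H_0$, this proves the claim.
\end{proof}

\begin{proposition}\label{Pren}
We have $\|\UU_n-\theta\lambda_n\|\to0$ as $n\to\infty$. Under {\rm(\textbf{C3})}, this norm is $O(n^{-1/2})$.
\end{proposition}

\begin{proof}
Put $\varphi_s(u,z)=(\kappa_2*V_s)(u,z+au)$ and $F_s=\partial_s\varphi_s+\theta^{-1}\partial_u\varphi_s$. Then $F_s$ is obtained from $\partial_sf_s^\circ$ by a translation by $sm$ and a shear in $z$. Therefore
\begin{equation}\label{Fs}
\iint\Bigl(1+\frac{|u-s/\theta|}{\sqrt{s\vee1}}\Bigr)^2|F_s(u,z)|\,\D u\,\D z=\frac{\epsilon(s)}{\sqrt{s\vee1}}.
\end{equation}
Fix $n\ge1$. The $L^1(\R^d)$-valued functions $\Phi_\pm(s)=\int_{\pm(u-n)>0}\varphi_s(u,\cdot)\,\D u$ satisfy $\Phi_+(0)=0$, $\Phi_-(\infty)=0$ and
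$$\Phi_\pm'(s)=\pm\theta^{-1}\varphi_s(n,\cdot)+\int_{\pm(u-n)>0}F_s(u,\cdot)\,\D u.$$
Integrating $\Phi_+'$ over $(0,\theta n)$ and $\Phi_-'$ over $(\theta n,\infty)$, we obtain
\begin{equation}\label{transport}
\begin{aligned}
\int_\R\varphi_{\theta n}(u,\cdot)\,\D u&-\frac1\theta\int_0^\infty\varphi_s(n,\cdot)\,\D s\\
&=\int_0^{\theta n}\!\!\int_{u>n}F_s(u,\cdot)\,\D u\,\D s-\int_{\theta n}^\infty\!\int_{u<n}F_s(u,\cdot)\,\D u\,\D s.
\end{aligned}
\end{equation}
In both regions $|u-s/\theta|\ge|n-s/\theta|$. By \eqref{Fs}, the norm of the right-hand side is at most
\begin{equation}\label{err}
\int_0^\infty\frac{\epsilon(s)}{\sqrt{s\vee1}}\Bigl(1+\frac{|n-s/\theta|}{\sqrt{s\vee1}}\Bigr)^{-2}\D s\le C\sup_{s\ge\theta n/2}\epsilon(s)+Cn^{-1/2}.
\end{equation}
The first term here comes from $s\in[\theta n/2,2\theta n]$, and the second from the remaining $s$.

Now translate the left-hand side of \eqref{transport} by $an$. Its first term becomes the density of $Y_n+\zeta'-a\zeta^0$, where $(\zeta^0,\zeta')$ has density $\kappa_2$ and is independent of $Y$. Its second term becomes $\theta^{-1}\UU_n*\kappa_2$, because the one-dimensional $\kappa_2$ equals $1$ at $0$ and vanishes at all other integers. Take the images of both measures under $\fl{\cdot}$. As $(\zeta^0,\zeta')$ is bounded, \eqref{shift} shows that these images are within $Cn^{-1/2}$ of $\lambda_n$ and $\theta^{-1}\UU_n$, respectively. The assertion follows from \eqref{err} and Lemma \ref{Ldef}.
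\end{proof}

\subsection*{Proof of Theorem \ref{T1} (a)}
Any two points with $|x-y|_\infty\le1$ can be moved into $[-1,1]^d$ by a common lattice translation. So $\Err_Y(h)<1$ implies (\textbf{H}), which proves necessity.

For sufficiency, let $|x|_\infty\le1$ and $t\ge2$. Decomposing at the first and at the last regeneration time in $[0,t]$, we get
$$P_t(x,\cdot)=\PP_x(X_t\in\cdot\,,\,T>t)+\sum_{j\ge1,\ n\ge0,\ j+n\le t}\UU_n*H_{j,\,t-j-n},$$
where $H_{j,s}=G_x(j,\cdot)*\PP_\mu(X_s\in\cdot\,,\,T>s)$ has mass $\theta(1-\theta)^{j-1+\fl{s}}$. The first term and the terms with $n<t/2$ have total mass at most $C\E^{-ct}$.

In each remaining term put $s=t-j-n$ and write
$$\UU_n*H_{j,s}=\int(\delta_{\fl{y}}*\UU_n)*\delta_{\Pi(y)}\,H_{j,s}(\D y).$$
Replace $\delta_{\fl{y}}*\UU_n$ by $\theta\lambda_t$. By \eqref{shift},
$$\|\delta_{\fl{y}}*\UU_n-\theta\lambda_t\|\le\|\UU_n-\theta\lambda_n\|+\min\Bigl\{2,\frac{C(1+j+s+|y|)}{\sqrt t}\Bigr\}.$$
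After the replacement the sum has the form $\lambda_t*\sigma$, with $\sigma$ a measure on $Q$. Since $\UU_n$ has mass $\theta$, the replacement does not change the projection onto $Q$. Hence $\|\sigma-\pi\|\le C\E^{-ct}$ by \eqref{erg}.

It remains to sum the errors. Here $y$ is the sum of the displacements in the first and in the last cycle, and $s$ runs through a set with unit spacing. We find
$$\Err_Y(t)\le C\sup_{n\ge t/2}\|\UU_n-\theta\lambda_n\|+\frac C{\sqrt t}+C\sup_x\EE_x\Bigl[T\Bigl(1\wedge\frac D{\sqrt t}\Bigr)\Bigr].$$
This tends to $0$ by Proposition \ref{Pren} and the tightness of $D$. Under (\textbf{C3}) it is $O(t^{-1/2})$ by Proposition \ref{Pren} and \eqref{mom}. \hfill$\Box$

\medskip

We record one consequence:
\begin{equation}\label{char}
\lim_{\xi\to0}\ \sup_{x\in\R^d}\ \sup_{t\ge0}\ \bigl|\EE_x\E^{i\ip{\xi}{X_t-x}}-\E^{-t\psi(\xi)}\bigr|=0.
\end{equation}
Indeed, we may take $x\in Q$, and then the difference is at most $\Err_Y(t)+C|\xi|$. This handles large $t$. For bounded $t$ both terms tend to $1$ uniformly, by \eqref{tight}.

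\subsection*{Proof of Theorem \ref{T1} (b) and (c)}
Put $q_0(x,\xi)=q(x,\xi)+i\ip{\xi}{a}$ and $N_s=\E^{i\ip{\xi}{X_s-as}}$. By It\^o's formula, $N_t+\int_0^tq_0(X_s,\xi)N_s\,\D s$ is a martingale with predictable quadratic variation $2\int_0^t\re q(X_s,\xi)\,\D s$.

Let $\hat\mu(\xi)=\int\E^{i\ip{\xi}{x}}\mu(\D x)$, and let $|\xi|\le1$ be so small that $|\hat\mu(\xi)|\ge1/2$. We have $\EE_\mu N_0=\hat\mu(\xi)$ and $\EE_\mu N_T=\hat\mu(\xi)\,\EE_\mu\E^{i\ip{\xi}{Z-aT}}$. Optional stopping at $T$, together with \eqref{psi} and \eqref{cycle}, gives the identity
\begin{equation}\label{key}
\psi(\xi)-\bar q(\xi)=\theta\,\EE_\mu\int_0^Tq_0(X_s,\xi)\Bigl(\frac{N_s}{\hat\mu(\xi)}-1\Bigr)\D s.
\end{equation}

We estimate the two factors in the integrand. Split the jump integral in $q$ at $|y|=R\ge1$, and apply the Cauchy--Schwarz inequality to the outer part. This gives
\begin{equation}\label{q0}
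|q_0(x,\xi)|^2\le C_R|\xi|^2+4\omega(R)\re q(x,\xi).
\end{equation}
Next let $d_j=\sup_{j-1\le s\le j}|N_s-N_{j-1}|$. By Doob's inequality and \eqref{q0} with $R=1$,
$$\EE_\mu[d_j^2\mid\GG_{j-1}]\le C\,\EE_\mu\Bigl[\int_{j-1}^j\bigl(\re q(X_s,\xi)+|\xi|^2\bigr)\D s\Bigm|\GG_{j-1}\Bigr].$$
For $s\le n$ we have $|N_s-N_0|^2\le2\sum_{j\le n}(n-j+1)^2d_j^2$, and therefore
$$\int_0^T|N_s-N_0|^2\,\D s\le2\sum_{j\le T}(T-j+1)^3d_j^2.$$
The event $\{T\ge j\}$ belongs to $\GG_{j-1}$, and on it $\EE_\mu[(T-j+1)^3\mid\GG_j]\le C$. Using \eqref{cycle} and $|N_0-\hat\mu(\xi)|\le C|\xi|$, we conclude that
$$\EE_\mu\int_0^T\Bigl|\frac{N_s}{\hat\mu(\xi)}-1\Bigr|^2\D s\le C\bigl(\re\bar q(\xi)+|\xi|^2\bigr).$$
Now \eqref{key}, \eqref{q0} and \eqref{cycle} yield
$$|\psi(\xi)-\bar q(\xi)|^2\le C\bigl(C_R|\xi|^2+\omega(R)\re\bar q(\xi)\bigr)\bigl(\re\bar q(\xi)+|\xi|^2\bigr),$$
with $C$ independent of $R$. Since $\omega(R)\to0$, this proves \eqref{comp}.

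Assume (\textbf{C3}). The upper bound in (c) was obtained in the proof of (a). For the lower bound, note that $P_t(e_1,\cdot)=\delta_{e_1}*P_t(0,\cdot)$. Hence, for any process $\tilde Y$ and $\xi=e_1/\sqrt t$,
\begin{equation}\label{floor}
2\Err_{\tilde Y}(t)\ge\|\Delta_1*P_t(0,\cdot)\|\ge|\E^{i/\sqrt t}-1|\,\bigl|\EE_0\E^{i\ip{\xi}{X_t}}\bigr|\ge ct^{-1/2}
\end{equation}
for large $t$. The last step uses \eqref{char} and $\re\psi(\xi)=O(|\xi|^2)$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{T2}}
We now assume only (\textbf{E}). Let $J$ be an independent compound Poisson process with L\'evy measure $\sum_i(\delta_{e_i}+\delta_{-e_i})$. Its exponent satisfies $0\le q_J(\xi)\le|\xi|^2$. The process $X+J$ is an LTP with symbol $q+q_J$ and with the same projection as $X$.

This process satisfies (\textbf{H}). Indeed, the law of $J_h$ charges every lattice point, so the law of $X_h+J_h$ dominates $c_R\,\PP_x(\Pi(X_h)\in\cdot\,,\,|X_h|\le R)$ for some $c_R>0$. By (\textbf{E}) and \eqref{tight}, for large $R$ any two of these measures with $|x|_\infty\le1$ have a common part of mass bounded below.

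Let $\tilde\psi$ be the exponent which Theorem \ref{T1} associates with $X+J$, and put $\psi=\tilde\psi-q_J$. If $X$ itself satisfies (\textbf{H}), take $J=0$. Then $\psi$ satisfies \eqref{comp}. Multiplying \eqref{char} for $X+J$ by $\E^{tq_J(\xi)}$ shows that, for every $K>0$,
\begin{equation}\label{char2}
\lim_{\xi\to0}\ \sup_x\ \sup_{t|\xi|^2\le K}\bigl|\EE_x\E^{i\ip{\xi}{X_t-x}}-\E^{-t\psi(\xi)}\bigr|=0.
\end{equation}

We use the following criterion. Let $X^n_t=\varepsilon_nX_{r_nt}-c_nt$, and let $L$ be a L\'evy process. Suppose that for all $\xi$ and $t_0$,
\begin{equation}\label{crit}
\sup_x\sup_{t\le t_0}\bigl|\EE_x\E^{i\ip{\xi}{X_t^n-X_0^n}}-\EE\,\E^{i\ip{\xi}{L_t}}\bigr|\to0.
\end{equation}
Then $X^n\Rightarrow L$ for every initial distribution. Indeed, the Markov property gives convergence of the finite-dimensional distributions. By the strong Markov property, $X^n_{\tau_n+t_n}-X^n_{\tau_n}\to0$ in probability for bounded stopping times $\tau_n$ and $t_n\downarrow0$. This is Aldous' tightness condition \cite{Ald}.

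\medskip

(a) Suppose that $\int|y|^2\bar\nu(\D y)<\infty$. By \eqref{comp}, $\psi-\bar q=O(|\xi|^2)$, and so $\re\tilde\psi=O(|\xi|^2)$. By Fatou's lemma the L\'evy measure of $\tilde\psi$ has finite second moment. Therefore
$$\psi(\xi)=-i\ip{\xi}{\bar b^*}+\tfrac12\ip{\xi}{\Sigma\xi}+o(|\xi|^2)$$
for a real symmetric matrix $\Sigma$. By \eqref{char2}, $\Sigma$ is non-negative definite and \eqref{crit} holds with $L=W$. This proves the convergence. Under (\textbf{H}), \eqref{psi} gives $a=\bar b^*$ and $\Sigma=\theta\,\EE_\mu[(Z-aT)(Z-aT)']$. This matrix is positive definite because of the factor $\upsilon$.

To identify $\Sigma$, note that $\bar P_t-\pi$ has norm at most $2$ on $L^1(\pi)$. By \eqref{erg} and interpolation, it decays exponentially on $L^2(\pi)$. Hence $\beta\in L^2(\pi)$ and $\bar P_t\beta-\beta=\int_0^t\bar P_s(b^*-\bar b^*)\,\D s$. Under $\PP_\pi$, both
$$X_t-X_0-\int_0^tb^*(X_s)\,\D s\quad\text{and}\quad\beta(X_t)-\beta(X_0)-\int_0^t(b^*(X_s)-\bar b^*)\,\D s$$
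are square integrable martingales. Their difference is $M$, and it has stationary ergodic increments. By the martingale central limit theorem \cite{Bil}, $M_n/\sqrt n$ is asymptotically normal with covariance $\EE_\pi[M_1M_1']$. Since $X_n-\bar b^*n-M_n$ is bounded in $L^2$, this covariance equals $\Sigma$.

Conversely, suppose that $\varepsilon_nX_{\varepsilon_n^{-2}}-c_n$ is tight. Then its characteristic functions have modulus at least $1/2$ in a fixed neighborhood of $0$. For $\xi$ in this neighborhood, \eqref{char2} shows that $\varepsilon_n^{-2}\re\psi(\varepsilon_n\xi)$ is bounded above. By \eqref{comp}, so is $\varepsilon_n^{-2}\re\bar q(\varepsilon_n\xi)$. Fatou's lemma gives $\int\ip{\xi}{y}^2\bar\nu(\D y)<\infty$ for all such $\xi$.

\medskip

(b) Put $\bar Y^n_t=\varepsilon_n\bar Y_{r_nt}-c_nt$, and suppose that $X^n$ or $\bar Y^n$ converges. Then $r_n\varepsilon_n^2\to0$. Otherwise $r_n\varepsilon_n^2\ge c$ along a subsequence, and the convergent process is tight at the times $c/(r_n\varepsilon_n^2)\le1$. The argument just given would then show that $\bar\nu$ has finite second moment.

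Fix $\xi$ and $t_0$. For $t\le t_0$ put $A_n=tr_n\psi(\varepsilon_n\xi)$ and $\bar A_n=tr_n\bar q(\varepsilon_n\xi)$. For $\eta\le1/2$, \eqref{comp} gives $|A_n-\bar A_n|\le\eta\re\bar A_n+o(1)$ uniformly in $t$. Hence
$$|\E^{-A_n}-\E^{-\bar A_n}|\le(\eta\re\bar A_n+o(1))\,\E^{-\re\bar A_n/2+o(1)}\le C\eta+o(1).$$
Together with \eqref{char2}, this yields
$$\sup_x\sup_{t\le t_0}\bigl|\EE_x\E^{i\ip{\xi}{X^n_t-X^n_0}}-\EE\,\E^{i\ip{\xi}{\bar Y_t^n}}\bigr|\to0.$$
So in either case $\bar Y^n_t$ converges in law for some $t>0$. For L\'evy processes this implies that the exponents converge to the exponent of a L\'evy process $L$, and that $\bar Y^n\Rightarrow L$; see \cite[Corollary VII.3.6]{JS}. Then \eqref{crit} holds, and $X^n\Rightarrow L$ as well. \hfill$\Box$

\subsection*{Proof of Theorem \ref{T3}}
For a L\'evy measure $\mathsf n$ with finite second moment, define $\Lambda_{\mathsf n}$ as in the theorem, and put
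$$\rho_{\mathsf n}(\xi)=\int\bigl(\E^{i\ip{\xi}{y}}-1-i\ip{\xi}{y}+\tfrac12\ip{\xi}{y}^2\bigr)\mathsf n(\D y),\qquad\Lambda^*_{\mathsf n}(t)=t\sup_{|\xi|\le t^{-1/2}}|\rho_{\mathsf n}(\xi)|.$$
Then $c\Lambda_{\mathsf n}\le\Lambda^*_{\mathsf n}\le C\Lambda_{\mathsf n}$. The upper bound follows from Taylor's formula, to third order on $\{|y|\le\sqrt t\}$ and to first order elsewhere. For the lower bound, use $\cos v-1+v^2/2\ge c\,(v^2\wedge v^4)$ with $\xi=e_i/\sqrt t$, $i=1,\dots,d$. This bounds the first and third terms of $\Lambda_{\mathsf n}$ by $C\Lambda^*_{\mathsf n}$, and the same Taylor expansion then bounds the second term. By dominated convergence, $\Lambda_{\mathsf n}(t)\to0$.

Let $Y$ be as in Theorem \ref{T1}. As shown above, $a=\bar b^*$, and the L\'evy measure $\nu_Y$ of $Y$ is finite, with mean zero and second moment matrix $\Sigma$. Thus
$$\psi(\xi)=-i\ip{\xi}{a}+\tfrac12\ip{\xi}{\Sigma\xi}-\rho_{\nu_Y}(\xi).$$
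Let $\bar x$ be the mean of $\mu$. Under (\textbf{C3}) the function $b^*$ is bounded, and uniformly
\begin{align*}
q_0(x,\xi)&=-i\ip{\xi}{b^*(x)-a}+O(|\xi|^2),\\
N_s/\hat\mu(\xi)-1&=i\ip{\xi}{X_s-as-\bar x}+O\bigl(|\xi|^2(1+|X_s-as|^2)\bigr).
\end{align*}
Inserting this in \eqref{key} and using \eqref{mom}, we see that $\psi-\bar q$ is a quadratic form plus $O(|\xi|^3)$. Both $\rho_{\nu_Y}$ and $\rho_{\bar\nu}$ are $o(|\xi|^2)$, so the polynomial parts cancel and $\rho_{\nu_Y}-\rho_{\bar\nu}=O(|\xi|^3)$. Consequently
\begin{equation}\label{LL}
t^{-1/2}+\Lambda_{\nu_Y}(t)\asymp t^{-1/2}+\Lambda_{\bar\nu}(t).
\end{equation}

For the upper bound, let $g_s=\kappa_4*\Law(Y_s-as)*\Law(W_{t-s})$ for $0\le s\le t$. Then $\|\nabla^kg_s\|\le Ct^{-k/2}$ for $k\le4$. For $s\le t/2$ this holds because $\Sigma$ is positive definite. For $s\ge t/2$ it follows from \eqref{diff}, since $\Law(Y_s-as)$ is the image of $V_{\theta s}$ under $(u,z)\mapsto z-au$. Moreover,
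$$\partial_sg_s=\int\bigl(g_s(\cdot-y)-g_s+\ip{y}{\nabla g_s}-\tfrac12\ip{y}{\nabla^2g_s\,y}\bigr)\nu_Y(\D y).$$
On $\{|y|>\sqrt t\}$ the integrand has norm at most $C|y|^2/t$. On $\{|y|\le\sqrt t\}$ it equals $-\frac16\nabla^3g_s[y,y,y]$ up to an error of norm at most $C|y|^4/t^2$. Hence $\|\partial_sg_s\|\le C\Lambda_{\nu_Y}(t)/t$, and $\|g_t-g_0\|\le C\Lambda_{\nu_Y}(t)$.

Now translate by $at$ and take integer parts. The kernel $\kappa_4$ can be removed at cost $Ct^{-1/2}$, by \eqref{shift} and its Gaussian analogue. Together with Theorem \ref{T1} (c), this gives $\Err_B(t)\le C(t^{-1/2}+\Lambda_{\nu_Y}(t))$.

For the lower bound, note that $\|\lambda_t-\Law(\fl{B_t})\|\le\Err_B(t)+\Err_Y(t)$. Comparing characteristic functions for $|\xi|\le t^{-1/2}$ gives
$$\E^{-t\ip{\xi}{\Sigma\xi}/2}\,\bigl|\E^{t\rho_{\nu_Y}(\xi)}-1\bigr|\le\Err_B(t)+Ct^{-1/2}.$$
Since $\Lambda^*_{\nu_Y}(t)\to0$, the left-hand side is at least $ct|\rho_{\nu_Y}(\xi)|$ for large $t$. Therefore $\Lambda_{\nu_Y}(t)\le C(\Err_B(t)+t^{-1/2})$. By \eqref{floor}, also $t^{-1/2}\le C\Err_B(t)$. The theorem now follows from \eqref{LL}. \hfill$\Box$

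\section{On the Assumptions and Their Sharpness}\label{S3}

In this section we give sufficient conditions for (\textbf{H}), and we show that Theorem \ref{T1} cannot be strengthened in two natural directions.

\subsection*{Condition (H)}

\begin{proposition}\label{pH}
An LTP satisfying {\rm(\textbf{C1})} satisfies {\rm(\textbf{H})} in each of the following cases:
\begin{itemize}
\item[(i)] {\rm(\textbf{C2})} holds;
\item[(ii)] $\mathcal Lf(x)=\int(f(x+y)-f(x))\,\nu(x,\D y)$, where $\sup_x\nu(x,\R^d)<\infty$ and $\nu(x,\D y)\ge c\Ind_O(y)\,\D y$ for some $c>0$, some open ball $O$ and all $x$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The product of two strong Feller kernels is continuous in total variation \cite[Chapter 1, \S5]{Rev}. So there is a ball $O$ such that $\|P_1(z,\cdot)-P_1(z',\cdot)\|\le1$ for $z,z'\in O$. The function $P_1(\cdot,O)$ is continuous and positive, hence at least some $p>0$ on $[-1,1]^d$. Thus $\|P_2(x,\cdot)-P_2(y,\cdot)\|\le2-p$ for $x,y\in[-1,1]^d$.

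(ii) Restricting to paths with exactly $n$ jumps gives $P_1(x,\cdot)\ge c_n\,\delta_x*\Ind_O^{*n}$ with $c_n>0$. The function $\Ind_O^{*n}$ is positive on the ball $nO$, so it suffices to take $n$ large.
\end{proof}

The processes in (ii) are never strong Feller. They include those with the convolution-type kernels of \cite{PZ}, provided the coefficients are continuous and the kernel is bounded below on some ball. Such processes fall outside the scope of \cite{SVW}.

\subsection*{Two Counterexamples}
Both examples live on $\R$ and have the following form. Let $J$ be a compound Poisson process with unit rate and jumps uniform on $[0,1]$. Add jumps of positive integer sizes $y_j$ at continuous periodic rates $\gamma_j(x)$, where $\sum_j\gamma_j$ converges uniformly. The result is an LTP $X$ satisfying (\textbf{C1}), and it satisfies (\textbf{H}) by Proposition \ref{pH} (ii). The integer jumps do not move $\Pi(X)$, which is resampled uniformly at unit rate. Hence $\pi$ is Lebesgue measure.

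\begin{proposition}
For any $1\le t_1\le t_2\le\cdots$ there is an LTP satisfying {\rm(\textbf{C1})} and {\rm(\textbf{H})}, with $\bar\nu$ having finite moments of all orders, such that $\Err_Y(t_n)\ge c2^{-n}$ for all large $n$ and every process $Y$.
\end{proposition}

\begin{proof}
We take $0\le\gamma_n\le2^{-n}$ with $\gamma_n(0)=2^{-n}$ and $\gamma_n(1/2)=0$. Choose $y_n$ recursively, so large that $J$ and the jumps $y_1,\dots,y_{n-1}$ contribute less than $y_n-1$ up to time $t_n$, with probability at least $1-4^{-n}$. Then choose $\gamma_n$ with $\int_0^1\gamma_n\le4^{-n}\E^{-y_n}/t_n$. The measure $\bar\nu$ has an exponential moment.

Starting from $0$, a jump $y_n$ occurs before time $1$ with probability at least $c2^{-n}$. Starting from $1/2$, the expected number of jumps $y_k$, $k\ge n$, up to time $t_n$ is at most $2\cdot4^{-n}$. Hence
$$\PP_0(X_{t_n}\ge y_n)-\PP_{1/2}(X_{t_n}\ge y_n)\ge c2^{-n}-3\cdot4^{-n}.\qedhere$$
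\end{proof}

By Theorem \ref{T2} (b), the measure $\bar\nu$ determines all scaling limits when its second moment is infinite. It does not determine the total variation asymptotics.

\begin{proposition}
There is an LTP satisfying {\rm(\textbf{C1})} and {\rm(\textbf{H})} such that $\limsup_{t\to\infty}\Err_Y(t)=2$ for every L\'evy process $Y$ whose L\'evy measure coincides with $\bar\nu$ outside a bounded set.
\end{proposition}

\begin{proof}
Let $\phi$ be a continuous probability density supported in $[0,1]$. At stage $n$ we add $K_n$ types of jumps, of sizes $y_nL_n^{j-1}$ and with rates $p_n\phi(K_nx-j+1)$, $x\in[0,1)$, $1\le j\le K_n$. Each of these sizes has $\bar\nu$-mass $p_n/K_n$.

Start $X$ from $0$, and let $N_j(t)$ count the jumps of type $j$ of stage $n$. Given $J$, these counts are independent Poisson variables, whose means are the time integrals of the rates. Their joint law depends neither on the sizes nor on the other stages. Since $\bar P_tf-\pi(f)=\E^{-t}(f-\pi(f))$, the vector
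$$\bigl((N_j(t)-tp_n/K_n)/\sqrt{tp_n/K_n}\,\bigr)_{j\le K_n}$$
converges in law, as $t\to\infty$, to a centered Gaussian vector with covariance
$$\Bigl(1+2p_n\int\phi^2\Bigr)\delta_{jk}-\frac{2p_n}{K_n}.$$
For a L\'evy process with these jumps the counts are independent, and the limit is standard Gaussian. As $K_n\to\infty$, the mean squares of the coordinates of the two Gaussian vectors concentrate at $1+2p_n\int\phi^2$ and at $1$, respectively. So, given $p_n$, we can choose $K_n$ and $t_n\ge n$ such that the laws of the count vector at time $t_n$ in the two models are at distance at least $2-1/n$.

Next choose an integer $L_n\ge2$, and an integer $y_n$ larger than all earlier sizes. We take them so large that, in both models and with probability at least $1-1/n$, all $N_j(t_n)$ are less than $L_n$, and $J$ and the earlier stages contribute less than $y_n/4-t_n^2$ up to time $t_n$. Finally let $p_{n+1}=\min\{p_n/2,1/(nt_n)\}$. Then the later stages produce no jump before $t_n$, with probability $1-O(1/n)$.

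Any $Y$ as in the statement is the sum of the jumps of all stages from some stage on and of a L\'evy process with bounded jumps. The latter is $O(t_n)$ in probability at time $t_n$. Therefore, with probability tending to $1$, the count vector of stage $n$ consists of the base-$L_n$ digits of the integer nearest to the position divided by $y_n$. This holds both under $P_{t_n}(0,\cdot)$ and under $\Law(\fl{Y_{t_n}})*\pi$. Hence $\Err_Y(t_n)\to2$.
\end{proof}

\end{document}
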